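\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\def\C{\mathcal{C}}
\def\M{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\tr#1{\overline{#1}}
\def\tp{\mathrm{top}}
\def\tail#1{\theta^{(#1)}}

\begin{document}

\title{\bf Unique fixed points do not axiomatize\\ recursive program schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The identities of fixed point operations in cartesian categories follow from the
Conway identities and the identities associated with finite automata. They can
also be obtained by Park induction, by uniformity and, in the guarded case, by
uniqueness of fixed points. We show that all these principles together are
incomplete once the unknowns are allowed to be functions. They fail to prove a
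valid identity involving three recursively defined unary functions and one
constant. It follows that, for every signature with a symbol of rank at least
two, the monad of algebraic trees is not the initial second-order iterative
monad. This answers a question of Ad\'amek, Milius and Velebil. We also show that
the unique solution rule for finite guarded specifications is incomplete for
bisimilarity of context-free processes.
\end{abstract}

\section{Introduction}

A standard way to prove that two recursively defined objects are equal is to
show that they solve the same fixed point equation. When the unknowns are
elements, so that solutions unfold to regular trees, this method is complete.
The regular trees form the free theory in which guarded equations have unique
solutions \cite{EBT}, and a unique solution rule axiomatizes bisimilarity of
finite state processes \cite{Milner}. For unguarded equations, the corresponding
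notion is that of an \emph{iteration theory}, or iteration category
\cite{BEbook}. Its identities follow from Park induction \cite{Espark}, and from
the Conway identities and uniformity \cite{BEbook,SP}. They also follow from the
Conway identities and the identities associated with finite groups
\cite{Esgroup}. \'Esik \cite{Esaut} determined exactly which classes of finite
automata can replace the groups.

In programs, the unknowns are usually functions, and calls may be nested as in
$F(x)=b(F(F(x)),x)$. Finite systems of such equations are called
\emph{recursive program schemes}, and their solutions are the \emph{algebraic
trees} \cite{Courcelle}. Equational laws for recursion at function types were
studied in \cite{BEccc,MM}. At high types no effective proof system is complete,
since Xiao and Sun \cite{XS} have shown that equivalence of schemes of order four
is $\Pi^0_1$-complete. There is no such obstacle for the classical, first-order
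schemes. Their equivalence is decidable by S\'enizergues' theorem
\cite{Sen,Courcelle}, and guarded schemes have unique solutions in trees.

It is therefore natural to ask whether the theorem of \cite{EBT} extends to
algebraic trees. Ad\'amek, Milius and Velebil \cite{AMV} constructed the initial
monad in which guarded schemes have unique solutions. They showed that the monad
of algebraic trees is a quotient of it, and left open whether the two are equal.
As far as we know, the question has remained open. The complete systems of
\cite{Sen}, and of \cite{HS} for normed context-free processes, do not answer it,
because they allow the equations being proved to be used as hypotheses after an
unfolding.

We give a negative answer in Theorem~\ref{thm-monad}. It is derived from
Theorem~\ref{thm-model}, which provides a single model in which guarded schemes
have unique solutions, all schemes have least solutions, and a small valid
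identity fails. The model also satisfies Park induction, uniformity and all
identities of iteration categories (Corollary~\ref{cor-cat}). In
Theorem~\ref{thm-bpa} we transfer the result to process algebra.

The elements of the model are trees with a set of marked infinite branches. They
are composed in the way familiar from languages of finite and infinite words.
The new ingredient is the choice of the marks. They record the stack of one
particular pushdown machine, even after a substitution has made that stack
invisible in the tree. The main step is Lemma~\ref{lem-key}, which limits the
stacks that a single recursively defined element can record.

\section{Iteration categories and recursion schemes}

A \emph{dagger operation} on a cartesian category maps $f:A\times C\to A$ to
$f^\dagger:C\to A$. An \emph{iteration category} is a cartesian category with a
dagger operation satisfying the Conway identities and the identities associated
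with all finite automata, see \cite{Esaut}. Our only example will be a category
of monotone functions between posets with a least element $\bot$. In such a
category, \emph{Park induction} says that $f^\dagger(p)$ is the least $x$ with
$f(x,p)\le x$. \emph{Uniformity} is the implication
\[
h\circ f=g\circ(h\times\mathbf{1}_C)\quad\Rightarrow\quad h\circ f^\dagger=g^\dagger
\]
for all $f:A\times C\to A$, $g:B\times C\to B$ and $h:A\to B$ with $h(\bot)=\bot$.

A \emph{clone} $\C$ consists of sets $\C_n$ of $n$-ary operations, $n\ge0$, with
projections $x_1,\ldots,x_n\in\C_n$ and an associative substitution
$e(e_1,\ldots,e_r)$ for which the projections are units. Clones are equivalent to
Lawvere theories and to finitary monads on sets. In an \emph{ordered clone} each
$\C_n$ is a poset and substitution is monotone. A \emph{$\Sigma$-clone} is a
clone with an interpretation of the symbols of a signature $\Sigma$.

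A \emph{scheme} over $\Sigma$ is a finite system of equations
\[
F(x_1,\ldots,x_n)=E_F,
\]
one for each unknown $F$. Here $E_F$ is a finite term built from
$x_1,\ldots,x_n$, the symbols of $\Sigma$ and the unknowns. A scheme \emph{with
parameters} in a $\Sigma$-clone $\C$ may also use operations of $\C$ as symbols.
A scheme is \emph{guarded} if each $E_F$ is a variable or begins with a symbol of
$\Sigma$. We write $E[e]$ for the value of a term $E$ when the unknowns are
interpreted by a family $e=(e_F)$. The family is a \emph{solution} if
$E_F[e]=e_F$ for all $F$, and a \emph{presolution} if $E_F[e]\le e_F$ for all
$F$. A least presolution is a solution.

Unless stated otherwise, the signature consists of a symbol $a$ of rank five and
a constant $\bot$. The arguments of $a$ are indexed by the letters of
\[
Z=\{0,1,2,\oplus,\ominus\},
\]
in this order. Thus the nodes of a finite or infinite tree $t$ are words over
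$Z$. \emph{Inner} nodes are labeled $a$, and leaves are labeled by a variable or
$\bot$. We write $t/u$ for the subtree at node $u$. A \emph{branch} is an
infinite word all of whose finite prefixes are nodes.

Trees form an ordered clone, where $t\le t'$ if $t'$ is obtained by replacing
$\bot$-leaves of $t$ by trees. We use the following standard facts
\cite{Courcelle}. Every scheme has a least presolution in trees, the supremum of
the iterates starting from $\bot$. For a guarded scheme it is the only solution.
A tree is \emph{algebraic} if it is a component of the least solution of a scheme
without parameters. The leaves of an algebraic tree that are labeled by variables
form a context-free language.

\section{Main results}

Consider the following guarded scheme, where $D_jD_i(x)$ stands for
$D_j(D_i(x))$:
\begin{equation}\label{eq-scheme}
\begin{aligned}
D_0(x)&=a\big(x,\ D_1D_0(x),\ D_2D_0(x),\ D_1D_0(x),\ D_2D_0(x)\big)\\
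D_1(x)&=a\big(D_0D_1(x),\ x,\ D_2D_1(x),\ D_2D_1(x),\ D_0D_1(x)\big)\\
D_2(x)&=a\big(D_0D_2(x),\ D_1D_2(x),\ x,\ D_0D_2(x),\ D_1D_2(x)\big)\\
K&=a(K,K,K,K,K).
\end{aligned}
\end{equation}
Both sides of the identity
\begin{equation}\label{eq-id}
D_0(K)=K
\end{equation}
unfold to the tree without leaves. Hence (\ref{eq-id}) holds for the least
solution of (\ref{eq-scheme}) whenever $a$ is a continuous operation on a
complete partial order.

\begin{thm}\label{thm-model}
There is an ordered $\{a,\bot\}$-clone $\M$, with $\bot$ least, and a monotone
homomorphism $e\mapsto\tr e$ from $\M$ onto the clone of algebraic trees, with
the following properties.
\begin{enumerate}
\item Every scheme with parameters in $\M$ has a least presolution in $\M$. Its
image is the least solution in trees.
\item No other solution in $\M$ has the same image. In particular, guarded
schemes have unique solutions in $\M$.
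\item The solution of {\rm(\ref{eq-scheme})} in $\M$ does not satisfy
{\rm(\ref{eq-id})}.
\end{enumerate}
\end{thm}

The schemes of \cite{AMV} are slightly more general than ours, since their
unknowns form a finitely presentable set functor. In concrete terms, such a
\emph{generalized scheme} is a scheme together with finitely many \emph{flat}
equations $F(x_{i_1},\ldots,x_{i_m})=G(x_{j_1},\ldots,x_{j_n})$ between the
unknowns. It is required that the flat equations imply the equations obtained
from them by replacing $F,G$ by $E_F,E_G$. Solutions must satisfy the flat
equations. A $\Sigma$-clone, or the corresponding monad, is \emph{second-order
iterative} if every guarded generalized scheme has a unique solution in it. By
\cite{AMV}, there is an initial such monad $S^\Sigma$, and it maps onto the monad
$C^\Sigma$ of $\Sigma$-trees defined by guarded schemes.

\begin{thm}\label{thm-monad}
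If $\Sigma$ has a symbol of rank at least two, then the canonical morphism
$S^\Sigma\to C^\Sigma$ is not injective.
\end{thm}

\begin{remark}
Similar identities may have indirect proofs by uniqueness. Let
$F(x)=b(F(F(x)),x)$ and $K=b(K,K)$. Introduce a new constant by
$Y=b(F(F(Y)),Y)$. Then $Y=F(Y)$, so $Y=b(Y,Y)$, so $Y=K$ and $F(K)=K$.
Theorem~\ref{thm-model} shows that no choice of auxiliary schemes achieves this
for (\ref{eq-id}).
\end{remark}

\section{Proof of the main results}

We begin with the pushdown machine behind (\ref{eq-scheme}). Let
$\Gamma=\{0,1,2\}$, with addition modulo $3$. A \emph{stack} is a nonempty finite
word $s$ over $\Gamma$ in which adjacent letters differ. Its first letter is
$\tp(s)$. For a stack $s=is'$ with $i\in\Gamma$, put
\[
s\cdot i=s',\qquad s\cdot j=js\quad(j\in\Gamma,\ j\ne i),\qquad
s\cdot\oplus=(i+1)s,\qquad s\cdot\ominus=(i-1)s.
\]
This action is extended to words, as long as the stack is not emptied. Let $W(s)$
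be the set of words $v\in Z^*$ that can be read from $s$ without ever emptying
the stack. It is closed under prefixes and contains all words shorter than $s$.
If $s$ and $ss'$ are stacks, then $W(s)\subseteq W(ss')$ and
$(ss')\cdot v=(s\cdot v)s'$ for $v\in W(s)$. All words act on infinite stacks by
the same rules.

We call the words in $\{\oplus,\ominus\}^*$ \emph{pushing words}. They belong to
every $W(s)$, and they take stacks with different tops to stacks with different
tops.

\begin{lem}\label{lem-sum}
If $\tp(s)\ne\tp(s')$ and $v\in W(s)\cap W(s')$, then
$|s\cdot v|+|s'\cdot v|\ge|s|+|s'|$.
\end{lem}

\begin{proof}
Regard stacks as reduced words in the free product of three groups of order two,
generated by $0,1,2$. Let $d(s,s')$ be the reduced length of $s^{-1}s'$. Then
$d(s,s')\le|s|+|s'|$, with equality when the tops differ. A letter in $\Gamma$
multiplies both stacks on the left by the same generator and so preserves $d$.
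The same is true of $\oplus$ and $\ominus$ when the tops agree. When the tops
differ, these two letters increase $d$ by $2$. Thus $d$ never decreases.
\end{proof}

\begin{lem}\label{lem-cf}
Let $L\subseteq Z^*$ be a context-free language such that each $\oplus^k$ is a
prefix of a word in $L$. Then $L$ meets $W(i)\cup W(j)$ for any two distinct
$i,j\in\Gamma$.
\end{lem}

\begin{proof}
By Ogden's lemma \cite{Ogden}, a word in $L$ with sufficiently many distinguished
positions factors as $u_1u_2u_3u_4u_5$, where $u_1u_2^ku_3u_4^ku_5\in L$ for all
$k$, and each of $u_1,u_2,u_3$, or each of $u_3,u_4,u_5$, contains a
distinguished position. Distinguish the positions of a long prefix in $\oplus^*$.
In both cases we obtain $r\ge0$, $d\ge1$ and words $y_0,y,y_1$ with
\[
\oplus^{r+dk}\,y_0\,y^k\,y_1\in L\qquad\text{for all }k\ge0.
\]
Suppose that none of these words is in $W(i)\cup W(j)$.

When $3$ divides $k$, the stack $i\cdot\oplus^{r+dk}$ is the prefix of length
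$r+dk+1$ of the periodic infinite stack $\eta_i=(i+r)(i+r-1)(i+r-2)\cdots$. This
prefix is emptied while $y_0y^ky_1$ is read. Hence $y$ is nonempty, and the run
of $y_0y^\omega$ on $\eta_i$ pops arbitrarily many of the original letters.
Consider the moments at which an original letter has just been popped. At such a
moment the stack is one of the three suffixes of $\eta_i$, and the unread input
is one of the finitely many suffixes of $y_0y^\omega$. Two of these moments agree
in both respects. From then on the run is periodic, with more pops than pushes in
each period. So the number of pushes minus the number of pops tends to $-\infty$.

The same holds for $\eta_j$. Hence some prefix $v$ of $y_0y^\omega$ shortens all
sufficiently long prefixes of both $\eta_i$ and $\eta_j$. Their tops differ,
contradicting Lemma~\ref{lem-sum}.
\end{proof}

Next we define the model. Fix an infinite word $c_0c_1c_2\cdots$ over $\Gamma$
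that is not ultimately periodic and in which adjacent letters differ. Every
letter of $\Gamma$ occurs in it. Let $\theta_n=\oplus$ if $c_{n+1}=c_n+1$, and
$\theta_n=\ominus$ otherwise. Write
\[
\tail n=\theta_n\theta_{n+1}\cdots\qquad\text{and}\qquad
\theta[n,k)=\theta_n\cdots\theta_{k-1}.
\]
Then $c_n\cdot\theta[n,k)=c_kc_{k-1}\cdots c_n$. The words $\tail n$ are pairwise
distinct, since otherwise $c_0c_1\cdots$ would be ultimately periodic.

\begin{deff}
A tree $t$ \emph{covers} a stack $s$ if every $v\in W(s)$ is an inner node of $t$
such that $t/v$ contains a variable. Let
\[
N(t)=\{u\tail n : u\text{ is a node of $t$ and $t/u$ covers the one-letter stack }c_n\}.
\]
A \emph{marked tree} is a pair $e=(\tr e,M(e))$, where $\tr e$ is a tree and
$M(e)$ is a set of branches of $\tr e$ that includes $N(\tr e)$.
\end{deff}

If $t$ covers $s$, then it covers the nonempty prefixes of $s$, and $t/v$ covers
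$s\cdot v$ for all $v\in W(s)$. Also, $t$ then has a leaf, but none at depth less
than $|s|$. So the stacks covered by a given tree have bounded length. The set
$N(t)$ consists of branches of $t$, and $t\le t'$ implies $N(t)\subseteq N(t')$.

For marked trees $e,e_1,\ldots,e_r$, define $e(e_1,\ldots,e_r)$ to have the tree
$\tr e(\tr{e_1},\ldots,\tr{e_r})$ and the marks
\[
M(e)\ \cup\ \bigcup\{\,uM(e_i): 1\le i\le r,\ u\text{ is an $x_i$-leaf of }\tr e\,\}.
\]

\begin{lem}\label{lem-closed}
The pair $e(e_1,\ldots,e_r)$ is a marked tree.
\end{lem}

\begin{proof}
Let $t$ be its tree, and suppose that $t/u$ covers $c_n$. We show that
$\beta=u\tail n$ is marked. Put $u_k=u\theta[n,k)$, so that $t/u_k$ covers
$c_k\cdots c_n$. If $\beta=u'\beta'$ for an $x_i$-leaf $u'$ of $\tr e$, then
taking $u_k$ longer than $u'$ shows that $\beta'\in N(\tr{e_i})$.

Otherwise $\beta$ is a branch of $\tr e$. Choose $k\ge n$ so that no $\tr{e_i}$
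covers a stack longer than $k-n$. For $v\in W(c_k)$, the tree $t/u_kv$ covers
$(c_k\cdot v)c_{k-1}\cdots c_n$, so it is none of the $\tr{e_i}$. By induction on
$|v|$, the word $u_kv$ is an inner node of $\tr e$. Moreover $\tr e/u_kv$
contains a variable, because $t/u_kv$ does. Thus $\tr e/u_k$ covers $c_k$, and
$\beta\in N(\tr e)$.
\end{proof}

Substitution is clearly associative. So the marked trees form a clone $\cP$, in
which $a$, $\bot$ and the projections have no marks. Let $e\le e'$ if
$\tr e\le\tr{e'}$ and $M(e)\subseteq M(e')$. Substitution is monotone, $\bot$ is
least, and a nonempty chain $(e_\lambda)$ has the supremum
\begin{equation}\label{eq-sup}
\Big(t,\ N(t)\cup\bigcup_\lambda M(e_\lambda)\Big),\qquad t=\sup_\lambda\tr{e_\lambda}.
\end{equation}
Hence every scheme with parameters in $\cP$ has a least presolution, obtained by
transfinite iteration from $\bot$. The homomorphism $e\mapsto\tr e$ preserves
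these suprema, so it maps least solutions to least solutions.

We let $\M$ consist of the components of the least solutions in $\cP$ of schemes
without parameters. Given a scheme with parameters in $\M$, we may adjoin schemes
defining the parameters. The least solution of the resulting scheme consists of
the least solutions of its parts. Thus the least solution of the given scheme
lies in $\M$. In particular, $\M$ is a subclone, and part 1 of
Theorem~\ref{thm-model} holds. For the same reason, it suffices to prove part 2
for schemes without parameters.

For a node $u$ of $\tr e$, let $e/u$ be the marked tree
$(\tr e/u,\{\beta:u\beta\in M(e)\})$. We will often use two immediate properties
of a composite $e=e'(e_1,\ldots,e_r)$.
\begin{itemize}
\item A branch of $\tr{e'}$ is marked in $e$ iff it is marked in $e'$.
\item If $u$ is a node of $\tr{e'}$, then $e/u=(e'/u)(e_1,\ldots,e_r)$. This is
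$e_i$ when $u$ is an $x_i$-leaf. It has the same tree and marks as $e'/u$ when
$\tr{e'}/u$ contains no variable.
\end{itemize}

The next lemma describes the calls that never return along a branch.

\begin{lem}\label{lem-calls}
Let $(t_F)$ be the least solution in trees of a scheme without parameters, and
let $\beta$ be a branch of $t_F$. For $m\ge0$ there are unknowns $F_m$, tuples of
terms $\vec E_m$ and factorizations $\beta=u_m\beta_m$ such that:
\begin{enumerate}
\item $\beta_m$ is a branch of $t_{F_m}$, and $|u_m|\to\infty$;
\item every solution $e$ in $\cP$ with image $(t_F)$ satisfies
$e_F/u_m=e_{F_m}(\vec E_m[e])$;
\item $\beta$ is marked in the $F$-component of the least solution in $\cP$ iff
$\beta_m\in N(t_{F_m})$ for some $m$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F_0=F$ and let $u_0$ be empty. Follow $\beta$ through the finite term $E_F$.
At a subterm $G(E_1,\ldots,E_r)$, where $G$ is $a$ or an unknown, pass to $E_i$
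if the unread part of $\beta$ begins with an $x_i$-leaf of the tree of $G$, and
read that prefix. The process stops at a subterm whose head is an unknown $F_1$,
and the unread part $\beta_1$ is a branch of $t_{F_1}$. Repeating this with
$F_1$ and $\beta_1$, and substituting the arguments, gives the sequence and
part 2.

Suppose that $u_m$ is eventually constant. For large $m$, the way to $F_{m+1}$ in
$E_{F_m}$ then passes only through unknowns whose trees are the corresponding
projections. By induction, all the iterates approximating these $t_{F_m}$ are
$\bot$. This is impossible, since $t_{F_m}$ has a branch.

Let $M_F$ be the set of branches satisfying the condition in part 3. By part 2,
they are marked in the least solution. Conversely, the family $(t_F,M_F)$ is a
presolution in $\cP$. Indeed, $\beta$ is marked in the value of $E_F$ iff
$\beta_1\in M_{F_1}$, and this implies $\beta\in M_F$.
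\end{proof}

\begin{lem}\label{lem-definable}
Let $e\in\M$.
\begin{enumerate}
\item For every node $u$ of $\tr e$, we have $e/u\in\M$.
\item If $\beta\in M(e)$, then $\beta=u\tail n$ and $e/u=e'(e_1,\ldots,e_r)$ for
some $u$, $n$ and $e',e_1,\ldots,e_r\in\M$ such that $\tr{e'}$ covers $c_n$.
\item If $\beta$ is a branch of $\tr e$, then there is $e'\in\M$ such that, for
infinitely many factorizations $\beta=u\beta'$, the word $\beta'$ is a branch of
$\tr{e'}$ and $e/u$ has the form $e'(e_1,\ldots,e_r)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e$ be the $F$-component of a least solution. If the root of $\tr e$ is
inner, then a finite unfolding of $F$ is a term beginning with $a$. The values of
its five arguments are the $e/z$, $z\in Z$. Part 1 follows by induction. Part 2
follows from part 1 and Lemma~\ref{lem-calls}. For part 3, take an unknown that
occurs infinitely often among the $F_m$.
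\end{proof}

We now explain how the marks record a stack.

\begin{deff}
A marked tree $e$ \emph{follows} a letter $i\in\Gamma$ if $w\tail n\in M(e)$
whenever $w$ is a pushing word and $c_n=\tp(i\cdot w)$. It \emph{sees} a stack
$s$ if $v\tail n\in M(e)$ whenever $v\in W(s)$ and $c_n=\tp(s\cdot v)$.
\end{deff}

Suppose that $e$ sees $s$. Then $e$ follows $\tp(s)$ and sees the nonempty
prefixes of $s$. Every $v\in W(s)$ is an inner node of $\tr e$, and $e/v$ sees
$s\cdot v$. Note also that if $\tr{e'}$ covers $s$, then every
$e'(e_1,\ldots,e_r)$ sees $s$.

\begin{lem}\label{lem-one}
An element of $\M$ follows at most one letter. Of any two stacks that it sees,
one is a prefix of the other.
\end{lem}

\begin{proof}
Suppose that $e\in\M$ follows $i$, and choose $n$ with $c_n=i$. Apply
Lemma~\ref{lem-definable}(2) to $\tail n$. In the resulting factorization
$\tail n=w\tail k$ we must have $k=n+|w|$. So we obtain:
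\begin{quote}
$(*)$ There is a pushing word $w$ such that $e/w=e'(e_1,\ldots,e_r)$, where
$e'\in\M$ and $\tr{e'}$ covers $\tp(i\cdot w)$.
\end{quote}
Suppose that $e$ also follows $j\ne i$. All infinite words over
$\{\oplus,\ominus\}$ are branches of $\tr{e'}$, so $e'$ follows $\tp(j\cdot w)$.
Apply $(*)$ to $e'$ and this letter. We get a pushing word $w'$ with
$e'/w'=e''(\ldots)$, where $\tr{e''}$ covers $j'=\tp(j\cdot ww')$.

The algebraic tree $t=\tr{e'}/w'$ covers $i'=\tp(i\cdot ww')$, and $i'\ne j'$.
Hence $t$ has a variable below each node $\oplus^k$, and all words in $W(i')$ are
inner nodes of $t$. All words in $W(j')$ are inner nodes of $\tr{e''}$, and so of
$t$. The language of variable leaves of $t$ contradicts Lemma~\ref{lem-cf}.

Finally, if $e$ sees stacks beginning with $pi$ and $pj$, where $p\in\Gamma^*$
and $i\ne j$, then $e/p$ follows both $i$ and $j$.
\end{proof}

\begin{lem}\label{lem-key}
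Let $e\in\M$ and $n\ge0$. For all sufficiently large $k$, no stack seen by $e$
has $c_kc_{k-1}\cdots c_n$ as a factor.
\end{lem}

\begin{proof}
We may assume that $e$ sees infinitely many stacks. By Lemma~\ref{lem-one}, they
are the nonempty prefixes of one infinite stack $\xi$. It suffices to prove that
$\xi$ is ultimately periodic. Indeed, if $\xi$ has eventual period $\pi$ and
contains $c_k\cdots c_n$ for arbitrarily large $k$, then $c_{l+\pi}=c_l$ for all
$l\ge n$, which is false.

Every word $v$ is an inner node of $\tr e$, and $e/v$ sees all nonempty prefixes
of $\xi\cdot v$. So Lemma~\ref{lem-one} gives
\begin{equation}\label{eq-determined}
e/v=e/v'\quad\Rightarrow\quad\xi\cdot v=\xi\cdot v'.
\end{equation}
Suppose that $\xi$ is not ultimately periodic. Apply Lemma~\ref{lem-definable}(3)
to $\xi$ itself, regarded as a branch, to obtain $e'$ and infinitely many
prefixes $u$. Reading a prefix $u$ of $\xi$ pops it, so the stacks $\xi\cdot u$
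are suffixes of $\xi$. They are pairwise distinct, and they are branches of
$\tr{e'}$. Choose $b$ so that every variable occurring in $\tr{e'}$ occurs at
depth at most $b$. Two of the prefixes, $u$ and $u'$, satisfy
\[
\xi\cdot u=p\,i\,\eta,\qquad\xi\cdot u'=p\,j\,\eta',\qquad|p|>b,
\]
for distinct letters $i,j$. The word $p$ is an inner node of $\tr{e'}$. Its last
letter $l$ differs from $j$, since $pj$ is a stack. Let $z\in\{\oplus,\ominus\}$
be the letter with $i\cdot z=ji$.

We claim that no word $pzw$, with $w$ a pushing word, is a variable leaf of
$\tr{e'}$. Otherwise let $y$ be a leaf with the same variable and $|y|\le b$.
Then $e/upzw=e/uy$, so $\xi\cdot upzw=\xi\cdot uy$ by (\ref{eq-determined}). The
first of these stacks has the form $q\,j\,i\,\eta$. The second has the form
$q'\,l\,i\,\eta$, since $|y|<|p|$. As $j\ne l$, the words $q$ and $q'$ have
different lengths. This makes $\eta$ ultimately periodic, a contradiction.

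The tree $\tr{e'}$ has no $\bot$-leaves, because $\tr e$ has none. By the claim,
all words in $pz\{\oplus,\ominus\}^\omega$ are therefore branches of $\tr{e'}$.
Such a word is marked in $e/u$ iff it is marked in $e'$, iff it is marked in
$e/u'$. Hence $e/upz$ and $e/u'pz$ follow the same letters. But the first follows
$j$ and the second follows $\tp(j\cdot z)\ne j$. This contradicts
Lemma~\ref{lem-one}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-model}]
Part 1 was proved above. For part 2, take a scheme without parameters, with least
solution $(t_F)$ in trees. Let $e$ be a solution in $\M$ with this image, and
suppose that $e$ is not the least solution. In the notation of
Lemma~\ref{lem-calls}, there is then some $\beta\in M(e_F)$ with
\begin{equation}\label{eq-never}
\beta_m\notin N(t_{F_m})\qquad\text{for all }m.
\end{equation}
Since $e_F\in\M$, Lemma~\ref{lem-definable}(2) gives $\beta=u\tail n$ such that
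$e_F/u$ sees $c_n$. Consider only those $m$ for which $u_m$ extends $u$. For
these, $u_m=u\theta[n,k_m)$ and $\beta_m=\tail{k_m}$, where $k_m\to\infty$, and
\begin{equation}\label{eq-sees}
e_{F_m}(\vec E_m[e])\quad\text{sees}\quad c_{k_m}\cdots c_n.
\end{equation}

Suppose first that each of these trees $t_{F_m}$ has a subtree without variables.
Choose an unknown $G$ that equals $F_m$ infinitely often, and a node $y$ such
that $t_G/y$ has no variable. By (\ref{eq-sees}), the single element $e_G/y$ of
$\M$ sees $(c_{k_m}\cdots c_n)\cdot y$ for infinitely many $m$. This stack ends
with $c_{k_m-|y|}\cdots c_n$, contradicting Lemma~\ref{lem-key}.

Otherwise, fix $m$ such that every subtree of $t=t_{F_m}$ contains a variable.
Let $l\ge k_m$ and $w=\theta[k_m,l)$. By (\ref{eq-never}), $t/w$ does not cover
$c_l$. So there is $v\in W(c_l)$ such that $wv$ is not an inner node of $t$. For
a shortest such $v$, the word $wv$ is a leaf, necessarily labeled by a variable.
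By (\ref{eq-sees}), the corresponding component of $\vec E_m[e]$ sees
$(c_l\cdots c_n)\cdot v$, a stack ending with $c_l\cdots c_n$. The tuple
$\vec E_m[e]$ is finite and lies in $\M$, and $l$ is arbitrary. This again
contradicts Lemma~\ref{lem-key}.

For part 3, the inner nodes of the tree of $D_0$ are the words in $W(0)$. If
$0\cdot v=i_1\cdots i_k$, the subtree at $v$ is the tree of
$D_{i_1}\cdots D_{i_k}(x)$, which contains $x$. So the tree of $D_0$ covers $0$,
and $D_0(K)$ has marked branches. On the other hand, the tree $t_K$ has no
variables, so $N(t_K)$ is empty. As $K$ is the only unknown in its equation, $K$
has no marked branch by Lemma~\ref{lem-calls}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-monad}]
Let $\M^{[5]}$ be the clone whose $n$-ary operations are the $5$-tuples of
$5n$-ary operations of $\M$, composed as operations on vectors
$x=(x^1,\ldots,x^5)$. Define $\cP^{[5]}$ likewise, and put
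\[
b(x,y)=\big(a(x^1,y^2,y^3,y^4,y^5),\ x^1,\ y^2,\ y^3,\ y^4\big).
\]
Interpret each symbol of $\Sigma$ of rank at least two as $b(x_1,x_2)$, each
unary symbol as $b(x_1,x_1)$, and each constant as $(\bot,\ldots,\bot)$. We show
that $\M^{[5]}$ is second-order iterative.

Take a guarded generalized scheme over $\Sigma$. Written in components, it is a
scheme over $\{a,\bot\}$, so its least solution in $\cP^{[5]}$ lies in
$\M^{[5]}$. The flat equations hold at $\bot$ and are preserved by one step of
the iteration. Substituting variables for variables changes neither $N(t)$ nor
the marks, so it preserves the suprema (\ref{eq-sup}). Thus the flat equations
also hold at limit steps, and the least solution satisfies them.

For uniqueness, unfold the scheme until every occurrence of an unknown lies below
at least five symbols of $\Sigma$. The first component of $b$ begins with $a$,
and for $k>1$ its $k$th component is the $(k-1)$st component of an argument.
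Hence each component of an unfolded right-hand side is a variable, is $\bot$, or
begins with $a$. Every solution of the original scheme solves this guarded
scheme, so there is only one by Theorem~\ref{thm-model}.

Since $\Sigma$ has a symbol of rank at least two, some $\Sigma$-term
$\hat a(x_1,\ldots,x_5)$ denotes
\[
b(x_1,b(x_2,b(x_3,b(x_4,b(x_5,x_5)))))
=\big(a(x_1^1,\ldots,x_5^1),\ x_1^1,\ x_2^1,\ x_3^1,\ x_4^1\big).
\]
Replace $a$ by $\hat a$ in (\ref{eq-scheme}). The solution of this guarded scheme
in $\Sigma$-trees satisfies (\ref{eq-id}). In $\M^{[5]}$ it has a solution whose
first components are $D_i(x^1)$ and $K$, the other components being the first
four arguments of $a$ in the equations for $D_i(x^1)$ and $K$. So (\ref{eq-id})
fails in $\M^{[5]}$. The morphism $S^\Sigma\to\M^{[5]}$ preserves solutions, and
therefore (\ref{eq-id}) fails in $S^\Sigma$.
\end{proof}

\section{Some corollaries and open problems}

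Consider the posets $\M_{n_1}\times\cdots\times\M_{n_k}$. Call a function between
two of them \emph{definable} if it maps the values of the parameters of some
scheme to selected components of its least solution. Definable functions are
monotone, and they include substitution and the constant $a$.

\begin{cor}\label{cor-cat}
The definable functions form an iteration category that satisfies Park induction
and uniformity. In this category guarded schemes have unique solutions, and
{\rm(\ref{eq-id})} fails.
\end{cor}

\begin{proof}
Projections are definable, and composites and tuplings are defined by joining
schemes. Suppose that $f(X,P)$ consists of the components $\pi Y$ of the least
solution of $Y=\Psi(Y,X,P)$. Let $(X_0,Y_0)$ be the least presolution of the
scheme
\[
X=\pi Y,\qquad Y=\Psi(Y,X,P).
\]
Then $f(X_0,P)\le X_0$, and every $X$ with $f(X,P)\le X$ extends to a
presolution. So $f^\dagger(P)=X_0$ is definable and satisfies Park induction. A
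fixed point of $f(-,P)$ with the same trees as $X_0$ extends to a solution with
the same trees as $(X_0,Y_0)$. By Theorem~\ref{thm-model}(2), it equals $X_0$.

Suppose that $h\circ f=g\circ(h\times\mathbf 1_C)$ and $h(\bot)=\bot$. Then $h$
maps the finite iterates of $f(-,P)$ from $\bot$ to those of $g(-,P)$. The
functions induced on trees are continuous, so $h(f^\dagger(P))$ and
$g^\dagger(P)$ have the same trees. Both are fixed points of $g(-,P)$, so they
are equal. This proves uniformity. The Conway identities hold whenever dagger
gives least prefixed points \cite{Espark}. The identities associated with finite
automata are instances of uniformity in which $h$ is a diagonal.
\end{proof}

\begin{remark}\label{rem-scott}
Scott induction does prove (\ref{eq-id}). The condition that $X_i(K)\le K$ for
all $i$ holds at $\bot$ and is preserved by the equations for the $D_i$. The
condition that $Y\le a(Y,\ldots,Y)$ and $Y\le D_i(Y)$ for all $i$ holds at $\bot$
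and is preserved by the equation for $K$. Passing to the limits gives
$D_i(K)\le K\le D_i(K)$. The first passage fails in $\M$, where substitution is
not continuous.
\end{remark}

We turn to processes. A \emph{basic process algebra} over the actions $Z$ has a
constant for each action, an associative, commutative and idempotent sum, and an
associative product with $(p+q)r=pr+qr$. The finitely branching processes with
successful termination, taken up to bisimilarity, form such an algebra
$\mathbf B$. In $\mathbf B$ every finite guarded specification has a unique
solution. By adding variables, such a specification can be put in \emph{Greibach
form} without changing its solutions in any basic process algebra. In this form
each right-hand side is a sum of terms $z\gamma$, where $z\in Z$ and $\gamma$ is
a possibly empty word of variables. A summand $z\gamma$ for $X$ gives the
transitions $X\gamma'\stackrel{z}{\to}\gamma\gamma'$, and the empty word is the
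terminated state. See \cite{BBK} for these notions.

Scheme (\ref{eq-scheme}) corresponds to the deterministic specification
\[
D_i=i+\sum_{j\ne i}jD_jD_i+(\oplus D_{i+1}D_i)+(\ominus D_{i-1}D_i),\qquad
K=\sum_{z\in Z}zK,
\]
where $i,j\in\Gamma$. We have $D_0K=K$ in $\mathbf B$. The next theorem shows that
nondeterministic auxiliary specifications do not help to derive this.

\begin{thm}\label{thm-bpa}
There is a basic process algebra in which every finite guarded specification has
a unique solution and $D_0K\ne K$.
\end{thm}

\begin{proof}
We adapt the construction, now recording the \emph{unmarked} infinite traces. A
\emph{$u$-derivative} of a process is a state reachable by reading $u$. Say that
a state \emph{covers} $s$ if all its $v$-derivatives, $v\in W(s)$, enable every
action and can reach termination. Let $L(p)$ be the set of terminating traces of
$p$. Let $I(p)$ be the set of infinite traces of $p$ that cannot be written as
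$u\tail n$ with all $u$-derivatives of $p$ covering $c_n$. On the pairs $(p,U)$
with $p\in\mathbf B$ and $U\subseteq I(p)$, put $z=(z,\emptyset)$ and
\[
(p,U)+(q,V)=(p+q,\ U\cup V),\qquad(p,U)(q,V)=(pq,\ U\cup L(p)V).
\]
The inclusions $I(p)\subseteq I(p+q)$ and $L(p)I(q)\subseteq I(pq)$ hold because
$u$ can always be lengthened. To see that $I(p)\subseteq I(pq)$, suppose that all
$u$-derivatives of $pq$ cover $c_n$. Choose $k$ so that $q$ covers no stack
longer than $k-n$. Then $p$ cannot terminate on a word in $u\theta[n,k)W(c_k)$,
so all $u\theta[n,k)$-derivatives of $p$ cover $c_k$. Thus the operations are
well defined, and they clearly satisfy the axioms.

Take a specification in Greibach form. Its solutions in pairs are given by the
solution in $\mathbf B$ and sets $U_X\subseteq I(X)$ with
$U_X=\bigcup zL(\gamma)U_Y$. Here the union is over all ways of writing a summand
for $X$ as $z\gamma Y\gamma'$. A \emph{chain} for $X$ and $\beta$ consists of
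variables $X_0=X,X_1,\ldots$ and factorizations $\beta=u_m\beta_m$, where $u_0$
is empty and $u_{m+1}\in u_mzL(\gamma)$ for a summand $z\gamma X_{m+1}\gamma'$
for $X_m$. By the Knaster--Tarski theorem there is a greatest solution. In it,
$\beta\in U_X$ iff some chain has $\beta_m\in I(X_m)$ for all $m$.

Let $\mathbf M$ be the set of components of greatest solutions. It is a
subalgebra, since we can join two specifications and add a variable for a sum or
product. Every infinite run determines a chain, formed by the calls that do not
terminate. So greatest solutions have the following property.
\begin{quote}
$(**)$ If $\beta\notin U_X$, then for every run of $X$ on $\beta$ there is a
factorization $\beta=u\tail n$ such that the run reaches, after $u$, a word
$\gamma\gamma'$ in which $\gamma$ covers $c_n$.
\end{quote}

Say that $(p,U)$ \emph{sees} $s$ if, for all $v\in W(s)$, every $v$-derivative of
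$p$ enables every action, and $v\tail n\notin U$ whenever $c_n=\tp(s\cdot v)$.
Evaluate words of variables in any solution. If $\gamma$ covers $s$, then
$\gamma\gamma'$ sees $s$. If a word sees $s$ and $v\in W(s)$, then its
$v$-derivatives see $s\cdot v$ and its nonempty prefixes.

We claim that Lemma~\ref{lem-key} holds for $\mathbf M$. Given a specification,
select one summand $z\gamma$ for each variable $Y$ and each action $z$ that $Y$
enables. If $Y$ can terminate, include the first step of a shortest terminating
run. Form the scheme with equations $Y(x)=a(\ldots)$, where the $z$th argument is
$\gamma(x)$ for the selected summand $z\gamma$, and $\bot$ if there is none. By
induction on the length of a shortest terminating run, the tree of $Y$ contains
$x$ whenever $Y$ can terminate. Hence if a word $\gamma$ covers a stack, so does
the tree of $\gamma(x)$. Now let $X$ see $s$ in the greatest solution. For
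$v\in W(s)$ and $c_n=\tp(s\cdot v)$, the selected summands give a run of $X$ on
$v\tail n$. By $(**)$, this branch is marked in the element of $\M$ defined by
$X$. So that element sees $s$, and the claim follows.

Let $e$ be a solution in $\mathbf M$ of a specification $\Phi$, and suppose that
it is not the greatest solution. Then there are a variable $X$, with $e_X=(p,U)$,
and a word $\beta\notin U$ that has a chain in $\Phi$ with $\beta_m\in I(X_m)$
for all $m$. The pair $e_X$ is the value of a variable $X'$ in the greatest
solution of some specification $\Psi$. By $(**)$ and K\"onig's lemma,
$\beta=u\tail n$, where all $u$-derivatives of $X'$ in $\Psi$ see $c_n$. The same
is then true of the $u$-derivatives of $X$ in $\Phi$, evaluated in $e$. Indeed,
both families have the same first components, and in both the union of the second
components is $\{\beta':u\beta'\in U\}$. So for large $m$ we have
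$\beta_m=\tail{k_m}$, and a $u_m$-derivative $X_m\gamma_m$ of $X$ sees
$c_{k_m}\cdots c_n$ when evaluated in $e$.

Suppose that a variable occurring infinitely often in the chain has a
$y$-derivative $\gamma$ that cannot reach termination. Then $\gamma\gamma_m$ and
$\gamma$ have the same value, which sees $(c_{k_m}\cdots c_n)\cdot y$ for
infinitely many $m$. This contradicts the claim. Otherwise fix a large $m$ such
that all derivatives of $X_m$ can reach termination. Let $l\ge k_m$. Since
$\beta_m\in I(X_m)$, there is $v\in W(c_l)$ such that some
$\theta[k_m,l)v$-derivative $\gamma$ of $X_m$ does not enable every action. As
$\gamma\gamma_m$ does, $\gamma$ is empty. Thus $\gamma_m$ sees a stack ending
with $c_l\cdots c_n$, for every $l\ge k_m$. This also contradicts the claim, so
solutions in $\mathbf M$ are unique.

Finally, $K$ cannot terminate, so $U_K=I(K)=Z^\omega$ and $K$ sees no stack. But
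$D_0$ covers $0$, so $D_0K$ sees $0$.
\end{proof}

Our models exclude derivations that use finite systems with first-order unknowns.
They say nothing about auxiliary recursion at higher types, and we have not
determined how much must be added to obtain completeness.

\medskip\noindent
{\bf Open problem} Is Scott induction complete for the equivalence of recursive
program schemes? Remark~\ref{rem-scott} shows that our example is no obstacle.

\medskip\noindent
{\bf Open problem} Does the unique solution rule become complete for guarded
schemes when finitely many valid identities are added?

\section{Conclusion}

Uniqueness of guarded fixed points, Park induction, uniformity and the identities
associated with finite automata each lead to a complete account of the equality
of regular trees. We proved that even together they do not account for the
equality of algebraic trees, although that equality is decidable. In particular,
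the free theory with unique solutions of guarded recursive program schemes is not
the theory of algebraic trees. The failure occurs already for unary unknowns, and
it persists for context-free processes under bisimilarity.

\end{document}
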